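\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\z}{\zeta}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ba}{{\bs\nu}}
\newcommand{\bt}{{\bs t}}
\newcommand{\bv}{{\bs v}}
\newcommand{\one}{{\bs 1}}
\newcommand{\matI}{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A direct proof of the exact error formulas in sequential testing\\ for phase-type distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albrecher, Asadi and Ivanovs expressed both errors of Wald's sequential test of a phase-type distribution against its exponential tilt through a matrix-valued scale function. Their proof rests on the exit theory of Markov additive processes. We give a short self-contained proof, which stays with the random walk of log-likelihood ratios. One integration of a delay differential equation yields the invertibility of the scale function and both errors. The argument applies equally to matrix-exponential distributions, and it also gives the mean sample size.
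\end{abstract}

\section{Introduction}
Let $\z_1,\z_2,\ldots$ be independent observations with a common density, which is $f_0$ under the hypothesis $H_0$ and $f_1$ under the alternative $H_1$. For given boundaries $a<0<b$, Wald's sequential probability ratio test~\cite{wald} is based on
\[
\Lambda_k=\sum_{i=1}^k\log\frac{f_0(\z_i)}{f_1(\z_i)},\qquad N=\inf\{k\geq 0:\Lambda_k\notin(a,b)\},
\]
where $\Lambda_0=0$. The test uses $N$ observations, and it decides for $H_0$ when $\Lambda_N\geq b$ and for $H_1$ when $\Lambda_N\leq a$. Writing $\p_i$ and $\e_i$ for probability and expectation under $H_i$, its errors are
\[
\alpha_0=\p_0(\Lambda_N\leq a),\qquad \alpha_1=\p_1(\Lambda_N\geq b).
\]

To find the boundaries that attain prescribed errors, one needs $\alpha_0$ and $\alpha_1$ as functions of $(a,b)$. Exact expressions are rare, because the walk overshoots the boundaries. The exponential case was solved by Teugels \& Van Assche~\cite{TvA}, among others, and the Erlang case by Kohlruss~\cite{kohlruss}. Albrecher, Asadi \& Ivanovs~\cite[Thm.~1]{AAI} treated an arbitrary phase-type density $f_0$ and its exponential tilt $f_1$. Their result is Theorem~\ref{thm:main} below.

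The proof in~\cite{AAI} embeds $\Lambda_k$ into a Markov additive process, one for each hypothesis. It uses a phase-type representation of the tilted density~\cite{asm_tilting}, and establishes a relation between the two scale functions. Most of the work is done by the two-sided exit theorem of Ivanovs \& Palmowski~\cite[Thm.~1]{IP}. That theorem, which is far more general than the test requires, is proved by means of occupation densities, analytic continuation and a limit in the killing rate, with a further argument for invertibility. Later, Ivanovs \& Yamazaki~\cite{IY} found a series for the scale function, while relying on~\cite{IP} for the exit identities. Noba~\cite{noba} recently derived exit identities for more general modulators, using local times and operator semigroups.

In this note we prove the theorem without any of these results. Neither a continuous-time process nor a second scale function is needed. Section~\ref{sec:walk} writes both errors as expectations under $H_0$, and Section~\ref{sec:scale} constructs the scale function $W$ from a delay equation. In Section~\ref{sec:errors} we integrate this equation to obtain harmonic functions of the stopped walk. Boundary values $0$, $1$ and $e^{-x}$ at the upper end then give the invertibility of $W$, the error $\alpha_0$ and the error $\alpha_1$, respectively. This completes the proof. Section~\ref{sec:N} is a supplement on the mean sample size.

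The individual tools are classical. The change of measure in Section~\ref{sec:walk} is Wald's. Delay equations were used by Dvoretzky, Kiefer \& Wolfowitz~\cite{DKW} for testing a Poisson process, and the integral equation~\eqref{eq:harmonic} is the usual starting point for exponential and Erlang observations, see e.g.~\cite{lee}. In risk theory, exit probabilities are often expressed through solutions of linear integro-differential equations, see~\cite{LD,li} for Erlang and phase-type interclaim times. The martingale property of scale functions is well known for L\'evy processes~\cite{AKP}, and so is the fact that phase-type jumps produce phase-type overshoots~\cite{asm_walk}. Our contribution is to combine these ideas in the short proof of Proposition~\ref{prop:exit}.

\section{Wald's test and harmonic functions}\label{sec:walk}
Let $f_0$ be a density on $(0,\infty)$ with unbounded support, and let $\z$ be a generic observation. Fix $\theta>0$ and put
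\[
G_0(\theta)=\e_0e^{-\theta\z},\qquad d=-\log G_0(\theta)>0,\qquad c=-a+b+d.
\]
The tilted density is $f_1(x)=e^{-\theta x}f_0(x)/G_0(\theta)=e^{-(\theta x-d)}f_0(x)$, so the increments of $\Lambda_k$ are $\theta\z_k-d$.

For $x\in(a,b)$ let $N_x$ be the first $k$ with $x+\Lambda_k\notin(a,b)$, so that $N=N_0$. An observation with $\theta\z\geq c$ takes the walk above $b$ from any point of $(a,b)$. Hence $\p_0(N_x>k)\leq\p_0(\theta\z<c)^k\to0$, and $N_x$ is finite $\p_0$-a.s. Moreover, the joint density of $\z_1,\ldots,\z_k$ under $H_1$ is $e^{-\Lambda_k}$ times their joint density under $H_0$. Integrating over $\{N=k,\Lambda_k\geq b\}$ and summing over $k$ gives the second of the identities
\begin{equation}\label{eq:errors}
\alpha_0=1-\p_0(\Lambda_N\geq b),\qquad \alpha_1=\e_0(e^{-\Lambda_N};\Lambda_N\geq b).
\end{equation}

Call a bounded measurable function $h:\mathbb R\to\mathbb R$ \emph{harmonic} if
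\begin{equation}\label{eq:harmonic}
h(x)=\e_0h(x+\theta\z-d),\qquad a<x<b.
\end{equation}
For such a function, conditioning on the first $k$ observations shows that $\e_0h(x+\Lambda_{k\wedge N_x})$ does not change when $k$ is increased by one. By bounded convergence,
\begin{equation}\label{eq:stopping}
h(x)=\e_0h(x+\Lambda_{N_x}),\qquad a<x<b.
\end{equation}

\section{Phase-type distributions and the scale function}\label{sec:scale}
From now on $f_0$ is a phase-type (PH) density,
\[
f_0(x)=\ba e^{Tx}\bt,\qquad \bt=-T\one.
\]
Here the row vector $\ba$ and the square matrix $T$ are the initial distribution and the rate matrix of a transient Markov chain, and $\one$ is the column of ones. The eigenvalues of $T$ have negative real parts, and so
\begin{equation}\label{eq:integrals}
\int_0^\infty e^{Ty}\bt\,\D y=\one,\qquad \int_0^\infty e^{-\theta y}e^{Ty}\bt\,\D y=(\theta\matI-T)^{-1}\bt,
\end{equation}
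with $\matI$ the identity matrix. Being analytic, $f_0$ cannot vanish on a half-line, so Section~\ref{sec:walk} applies.

Define the matrix-valued \emph{scale function} by $W(x)=0$ for $x<0$ and
\begin{equation}\label{eq:W}
\theta W(x)=\matI-\int_0^x\big(TW(y)+\bt\ba W(y-d)\big)\D y,\qquad x\geq0.
\end{equation}
On each of the intervals $[0,d],[d,2d],\ldots$ in turn, the delayed term is already known, and~\eqref{eq:W} is a linear ordinary differential equation. Thus $W$ exists, is continuous on $[0,\infty)$, and satisfies
\begin{equation}\label{eq:delay}
W(0)=\matI/\theta,\qquad \theta W'(x)+TW(x)=-\bt\ba W(x-d)\quad\text{for }x>0,\ x\neq d.
\end{equation}
With $K=\|T\|+\|\bt\ba\|$ we have $\theta\|W(x)\|\leq1+K\int_0^x\|W(y)\|\D y$, so $W$ grows at most exponentially by Gronwall's inequality. We may therefore take Laplace transforms in~\eqref{eq:W}, which gives
\begin{equation}\label{eq:transform}
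\int_0^\infty e^{-sx}W(x)\D x=\big(T+\theta s\matI+\bt\ba e^{-ds}\big)^{-1}
\end{equation}
for large $s$. A continuous function is determined by its transform, and hence $W$ is the function $W_0$ of~\cite{AAI}.

\section{The overshoot and the errors}\label{sec:errors}
By~\eqref{eq:errors}, it suffices to know the law of $\Lambda_N$ on $[b,\infty)$ under $H_0$.

\begin{prop}\label{prop:exit}
The matrix $W(c)$ is invertible, and every bounded measurable function $\varphi$ on $[b,\infty)$ satisfies
\[
\e_0\big(\varphi(\Lambda_N);\Lambda_N\geq b\big)=\ba W(-a)W(c)^{-1}\int_0^\infty e^{Ty}\bt\,\varphi(b+\theta y)\,\D y.
\]
\end{prop}

\begin{proof}
Suppose that a column vector $\bv$ and a function $\varphi$ as above are related by
\begin{equation}\label{eq:match}
W(c)\bv=\int_0^\infty e^{Ty}\bt\,\varphi(b+\theta y)\,\D y,
\end{equation}
and consider the bounded function
\[
h(x)=\begin{cases}0,&x\leq a,\\ \ba W(x-a)\bv,&a<x<b,\\ \varphi(x),&x\geq b.\end{cases}
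\]
Fix $x\in[a,b)$ and let $r=(b+d-x)/\theta$, so that $x+\theta r-d=b$ and $x-a+\theta r=c$. For all but at most one $y\in(0,r)$, equation~\eqref{eq:delay} gives
\[
\frac{\D}{\D y}\Big(e^{Ty}W(x-a+\theta y)\bv\Big)=-e^{Ty}\bt\,h(x+\theta y-d).
\]
Integration over $(0,r)$ yields
\[
W(x-a)\bv=\int_0^re^{Ty}\bt\,h(x+\theta y-d)\,\D y+e^{Tr}W(c)\bv.
\]
By~\eqref{eq:match} and a shift of $y$ by $r$, the last term is the integral of the same integrand over $(r,\infty)$. Hence
\begin{equation}\label{eq:key}
W(x-a)\bv=\int_0^\infty e^{Ty}\bt\,h(x+\theta y-d)\,\D y,\qquad a\leq x<b.
\end{equation}
Multiplying on the left by $\ba$ and recalling that $\ba e^{Ty}\bt=f_0(y)$, we see that $h$ is harmonic.

If $W(c)\bv=\bs0$, then~\eqref{eq:match} holds with $\varphi=0$. In this case $h$ vanishes outside $(a,b)$, and so everywhere by~\eqref{eq:stopping}. Now~\eqref{eq:key} at $x=a$ reads $\bv/\theta=\bs0$. Thus $W(c)$ is invertible.

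Consequently, \eqref{eq:match} can be solved for $\bv$ whatever $\varphi$ is, and~\eqref{eq:stopping} at $x=0$ is the stated formula.
\end{proof}

Take $\varphi(x)=1$ and $\varphi(x)=e^{-x}$ in Proposition~\ref{prop:exit}. By~\eqref{eq:integrals} the integrals equal $\one$ and $e^{-b}(\theta\matI-T)^{-1}\bt$. Substitution into~\eqref{eq:errors} proves the theorem of Albrecher, Asadi and Ivanovs.

\begin{theorem}\label{thm:main}
Consider Wald's test with boundaries $a<0<b$ of a PH density $f_0$ with parameters $T,\ba,\bt$ against $f_1(x)=e^{-\theta x}f_0(x)/G_0(\theta)$, where $\theta>0$, and put $d=-\log G_0(\theta)$. There is a unique continuous matrix-valued function $W$ on $[0,\infty)$ satisfying~\eqref{eq:transform} for large $s$. The matrix $W(-a+b+d)$ is invertible, and
\begin{align*}
\alpha_0&=1-\ba W(-a)W(-a+b+d)^{-1}\one,\\
\alpha_1&=e^{-b}\,\ba W(-a)W(-a+b+d)^{-1}(\theta\matI-T)^{-1}\bt.
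\end{align*}
\end{theorem}

\begin{remark}\label{rem:ME}
The signs of the entries of $\ba$, $T$ and $\bt$ played no role. We only used that $\ba e^{Tx}\bt$ is a probability density and that the eigenvalues of $T$ have negative real parts. Theorem~\ref{thm:main} therefore holds for all matrix-exponential densities (see~\cite{BN} for this class), with $\one$ replaced by $-T^{-1}\bt$. Furthermore, Proposition~\ref{prop:exit} holds for the walk with increments $\theta\z_k-d$ for any $d>0$, since the value of $d$ mattered only in~\eqref{eq:errors}.
\end{remark}

\begin{example}
The density $f_0(x)=2e^{-x}(1-\cos x)$ is not PH, because it vanishes at $2\pi$, whereas PH densities are positive on $(0,\infty)$. It is nevertheless covered by Remark~\ref{rem:ME}, with
\[
\ba=(2,-2,0),\qquad T=\begin{pmatrix}-1&0&0\\0&-1&1\\0&-1&-1\end{pmatrix},\qquad \bt=\begin{pmatrix}1\\1\\0\end{pmatrix},\qquad -T^{-1}\bt=\begin{pmatrix}1\\1/2\\-1/2\end{pmatrix}.
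\]
\end{example}

\section{On the mean sample size}\label{sec:N}
In~\cite[Sec.~6]{AAI} the mean of $N$ is found by differentiating a second exit identity with respect to a killing parameter. The computation of Section~\ref{sec:errors} leads to it directly. Put
\[
V(x)=W(x)\bv-\int_0^xW(y)\bt\,\D y,\qquad \bv=W(c)^{-1}\Big(\int_0^cW(y)\bt\,\D y+\one\Big).
\]
Then $V(x)=\bs0$ for $x<0$ and $V(c)=\one$. Equations~\eqref{eq:W} and~\eqref{eq:delay} show that
\[
\theta V'(x)+TV(x)=-\bt\big(1+\ba V(x-d)\big),\qquad x>0,\ x\neq d.
\]
Let $m(x)=\ba V(x-a)$ on $(a,b)$ and $m(x)=0$ elsewhere. Repeat the derivation of~\eqref{eq:key} with $V$ in place of $W\bv$ and $1+m$ in place of $h$; condition~\eqref{eq:match} becomes $V(c)=\one$. After multiplication by $\ba$ we get $m(x)=1+\e_0m(x+\theta\z-d)$ on $(a,b)$. Therefore $\e_0m(\Lambda_{k\wedge N})+\e_0(k\wedge N)=m(0)$ for all $k$, and letting $k\to\infty$ gives
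\[
\e_0N=\ba W(-a)W(c)^{-1}\Big(\int_0^cW(y)\bt\,\D y+\one\Big)-\int_0^{-a}\ba W(y)\bt\,\D y.
\]

This calculation also extends as in Remark~\ref{rem:ME}. The density $f_1$ is matrix-exponential with parameters $T-\theta\matI$, $e^d\ba$ and $\bt$, and by~\eqref{eq:transform} its scale function is $e^xW(x)$; this is~\cite[Prop.~1]{AAI} without the change of basis. Hence
\[
\e_1N=e^{-b}\,\ba W(-a)W(c)^{-1}\Big(\int_0^ce^yW(y)\bt\,\D y+(\theta\matI-T)^{-1}\bt\Big)-e^d\int_0^{-a}e^y\,\ba W(y)\bt\,\D y.
\]

\begin{thebibliography}{99}

\bibitem{AAI} H.~Albrecher, P.~Asadi, and J.~Ivanovs. Exact boundaries in sequential testing for phase-type distributions. \emph{J. Appl. Probab.}, 51A:347--358, 2014. arXiv:1306.2783.

\bibitem{asm_tilting} S.~Asmussen. Exponential families generated by phase-type distributions and other Markov lifetimes. \emph{Scand. J. Statist.}, 16:319--334, 1989.

\bibitem{asm_walk} S.~Asmussen. Phase-type representations in random walk and queueing problems. \emph{Ann. Probab.}, 20:772--789, 1992.

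\bibitem{AKP} F.~Avram, A.~E. Kyprianou, and M.~R. Pistorius. Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options. \emph{Ann. Appl. Probab.}, 14:215--238, 2004.

\bibitem{BN} M.~Bladt and B.~F. Nielsen. \emph{Matrix-Exponential Distributions in Applied Probability}. Springer, 2017.

\bibitem{DKW} A.~Dvoretzky, J.~Kiefer, and J.~Wolfowitz. Sequential decision problems for processes with continuous time parameter. Testing hypotheses. \emph{Ann. Math. Statist.}, 24:254--264, 1953.

\bibitem{IP} J.~Ivanovs and Z.~Palmowski. Occupation densities in solving exit problems for Markov additive processes and their reflections. \emph{Stochastic Process. Appl.}, 122:3342--3360, 2012.

\bibitem{IY} J.~Ivanovs and K.~Yamazaki. A series expansion formula of the scale matrix with applications in change-point detection. arXiv:2109.03361, 2021.

\bibitem{kohlruss} D.~Kohlruss. Exact formulas for the OC and the ASN functions of the SPRT for Erlang distributions. \emph{Sequential Anal.}, 13:53--62, 1994.

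\bibitem{lee} Y.~D. Lee. Unified solutions of integral equations of SPRT for exponential random variables. \emph{Comm. Statist. Theory Methods}, 33:65--74, 2004.

\bibitem{li} S.~Li. The time of recovery and the maximum severity of ruin in a Sparre Andersen model. \emph{N. Am. Actuar. J.}, 12(4), 2008.

\bibitem{LD} S.~Li and D.~C.~M. Dickson. The maximum surplus before ruin in an Erlang($n$) risk process and related problems. \emph{Insurance Math. Econom.}, 38:529--539, 2006.

\bibitem{noba} K.~Noba. Scale operators for Cram\'er--Lundberg type Markov additive processes. arXiv:2609.36055, 2026.

\bibitem{TvA} J.~L. Teugels and W.~Van~Assche. Sequential testing for exponential and Pareto distributions. \emph{Sequential Anal.}, 5:223--236, 1986.

\bibitem{wald} A.~Wald. \emph{Sequential Analysis}. Wiley, New York, 1947.

\end{thebibliography}
\end{document}
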